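\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Artin}[1]{\mathsf{#1}}
\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\PSeq}{\textsc{PSeq}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\prefix}{\preccurlyeq}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\emptyset\varnothing

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

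\title{The penetration distance in Artin monoids of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ be a uniformly random normal form word of given length in an
irreducible Artin monoid of spherical type, and let $y$ be a simple element.
We bound the expected penetration distance $\pd(x,y)$ by an absolute constant;
the bound of Gebhardt and Tawn depends on the monoid. As the rank $n$ grows,
the expectation tends to $\frac12$ if $y$ is an atom, and for every simple $y$
the probability that $\pd(x,y)\le5$ tends to~$1$, uniformly in the length
of~$x$.

Gebhardt and Tawn proved that the growth rate $\alpha$ of penetration sequences
is less than the growth rate $\beta$ of normal forms. We show that
$\alpha/\beta$ has the exact order $n^{-1}\sqrt{\log n/\log\log n}$.
\end{abstract}

\section{Introduction}

Algorithms for braid groups, and for other Artin groups of spherical type,
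usually keep elements in Garside normal form. Their basic step is the
multiplication of a normal form by a simple element. This step can change every
factor, but Thurston \cite[Chapter~9]{ECHLPT} reported that in experiments on
few strands only a few factors change, apart from conjugation by the
half-twist.
\medskip

Gebhardt and Tawn \cite{GT14} introduced the \emph{penetration distance}
$\pd(x,y)$, which counts the factors of $x$ that change non-trivially in the
product $xy$. They related its expectation to the growth rate $\alpha$ of the
language of penetration sequences and the growth rate $\beta$ of the language
of normal forms. In \cite{GT16}, building on work of Caruso \cite{Caruso}, they
proved $\alpha<\beta$ for all irreducible Artin monoids of spherical type with
more than one atom. Hence, in each of these monoids, the expected penetration
distance of an atom into a uniformly random normal form word of length $k$ is
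bounded independently of~$k$. They give no estimate for this bound or
for~$\alpha/\beta$, so it was left open whether Thurston's observation persists
when there are many strands.
\medskip

The blocking braids of Caruso and Wiest \cite{CW}, Jug\'e's study of random
walks \cite{Juge}, and the limit measures of Abbes, Gou\"ezel, Jug\'e and
Mairesse \cite{AGJM17,AGJM19} also concern long elements of one fixed monoid.
Dehornoy \cite{Dehornoy} studied how the matrix counting normal forms varies
with the number of strands. Closest to our method is the work of Ko and Lee
\cite{KoLee}, who count the descents contributed by the later factors of a
product of \emph{independent} random permutation braids. The factors of a
random normal form are neither independent nor uniform, but our ``new
descents'' play the same role.
\bigskip

Here we make the results of \cite{GT16} uniform in the monoid and determine the
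size of $\alpha/\beta$. A single constant bounds the expected penetration
distance for all irreducible Artin monoids of spherical type, all lengths $k$
and all simple multipliers $y$ (Corollary~\ref{C:Absolute}). More precisely,
if the rank $n$ is large, then for all $k$, all atoms $a$ and all simple $y$
one has
\[
 \Expect[\pd(x,a)]=\frac12+O\Big(\frac{(\log n)^{C}}{n}\Big)
 \qquad\text{and}\qquad
 \Prob[\pd(x,y)>d]\le n^{-d/300}\quad(d\ge5),
\]
where $C$ is absolute (Theorem~\ref{T:Tails}). For the growth rates we obtain
(Theorem~\ref{T:Ratio})
\[
 \frac{\alpha}{\beta}\in
 \Theta\bigg(\frac1n\sqrt{\frac{\log n}{\log\log n}}\,\bigg).
\]
A crossing passes through a factor in which its two strands run parallel, which
suggests the order $1/n$; our result shows that this guess is false.
\bigskip

Section~\ref{S:Background} fixes notation and states the results we quote.
In Section~\ref{S:Random} we dominate the last factors of a random normal form
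by a Markov chain whose steps are close to uniformly random permutations.
Section~\ref{S:Descents} analyses the steps of this chain.
In Section~\ref{S:Expected} we show that the transition operator for
penetration sequences is essentially a square, and we deduce the bounds on the
penetration distance. Section~\ref{S:Growth} treats the growth rates.

\section{Background}\label{S:Background}

\subsection{Artin monoids and normal forms}

Details can be found in \cite{GT16,BB}. Let $M$ be an irreducible Artin monoid
of spherical type with set of atoms $\Atoms$, where $|\Atoms|>1$, and Garside
element $\Delta$. We identify the simple elements with the elements of the
Coxeter group $W$. We write $\prefix$ for the prefix order and $\wedge$ for its
meet. For simple $s$, put $\partial s=s^{-1}\Delta$, and let $S(s)$ and $F(s)$
be the sets of atoms that are prefixes, respectively suffixes, of $s$. The map
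$\tau=\partial^2$ is conjugation by $\Delta$; it satisfies
$\tau^2=\mathrm{id}$.

We write $s'|s$ if $\partial s'\wedge s=\id$, or equivalently if
$S(s)\subseteq F(s')$. Let $\calL^{(k)}$ be the set of words $s_k|\cdots|s_1$
of simple elements other than $\id$ and $\Delta$, and let $\nu_k$ be the
uniform measure on it. \emph{Letters are numbered from the right.}

For $I\subseteq\Atoms$, let $W_I$ be the subgroup of $W$ generated by $I$. Each
of the conditions $S(s)\cap I=\emptyset$, $S(s)\supseteq I$ and
$F(s)\supseteq I$ defines a set of coset representatives, so it holds for
exactly $|W|/|W_I|$ elements~$s$.

\subsection{Penetration distance and states}

For $x\in\calL^{(k)}$ and $y\in M$, the \emph{penetration distance}
\cite{GT14} is
\[
 \pd(x,y)=k-\max\big\{i\in\{0,\ldots,k\}:
   x\wedge\Delta^i=xy\Delta^{-\inf(xy)}\wedge\Delta^i\big\},
\]
where $\inf(xy)$ is the largest $j$ with $\Delta^j\prefix xy$.
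A \emph{penetration sequence} is a word $(s_k,m_k)\cdots(s_1,m_1)$ of pairs of
simple elements other than $\id$ and $\Delta$, with $m_1\prefix\partial s_1$,
such that $s_im_i\ne\Delta$, $s_{i+1}|s_i$ and
$m_{i+1}=\partial s_{i+1}\wedge s_im_i$ for $i<k$. These words form the set
$\PSeq^{(k)}$.

\begin{theorem}[\cite{GT16}]\label{T:GT}
One has $|\PSeq^{(k)}|\in\Theta(k^p\alpha^k)$ and
$|\calL^{(k)}|\in\Theta(k^q\beta^k)$, where $p,q\ge0$, $\alpha<\beta$, and the
implied constants depend on~$M$.
\end{theorem}

\begin{definition}
A \emph{state} is a pair $\xi=(s,w)$ of simple elements with $s\prefix w$. Its
set of \emph{new descents} is $D=S(w)\setminus S(s)$. It is \emph{live} if
$D\ne\emptyset$ and $w\ne\Delta$. Each simple $s'$ with $s'|s$ defines a
\emph{successor}
\[
 \xi'=(s',w'),\qquad\text{where } w'=s'm \text{ and } m=\partial s'\wedge w .
\]
We keep these letters throughout, and write $D'$ for the set of new descents of
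$\xi'$. Note that $S(m)\subseteq D$.
\end{definition}

\begin{lemma}\label{L:Live}
Let $x=s_k|\cdots|s_1\in\calL^{(k)}$ and let $y$ be simple. Put
$\xi_0=(\id,y)$, and let $\xi_i=(s_i,w_i)$ be the successor of $\xi_{i-1}$
defined by $s_i$. If $\pd(x,y)>d$, then $d<k$ and $\xi_0,\ldots,\xi_d$ are
live.
\end{lemma}
\begin{proof}
The states record the usual right-to-left computation of the normal form of
$xy$. Let $i<k$. If $\xi_i$ has no new descent, this normal form begins with
$s_k|\cdots|s_{i+1}$. If $w_i=\Delta$, it begins with
$\Delta|\tau(s_k)|\cdots|\tau(s_{i+1})$. In both cases $\pd(x,y)\le i$.
\end{proof}

\subsection{The classical types}\label{S:Classical}

From now on, except in Corollary~\ref{C:Absolute}, the type of $M$ is
$\Artin A_{n-1}$, $\Artin B_n$ or $\Artin D_n$, and $n$ exceeds a suitable
absolute constant. This covers all irreducible Artin monoids of spherical type
of large rank.

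We use the descriptions of $W$ in \cite[Sections~1.5, 8.1, 8.2]{BB}. Let
$\Omega=[1,N]$, where $N=n$ in type $\Artin A$ and $N=2n$ otherwise; all
intervals consist of integers. In types $\Artin B$ and $\Artin D$ we call $p$
and $N+1-p$ \emph{opposite}; in type $\Artin A$ no two positions are opposite.
Then $W$ is the group of permutations of $\Omega$ preserving opposition, where
in type $\Artin D$ an even number of elements of $[1,n]$ must leave $[1,n]$.
We think of $s(p)$ as the end of the strand starting at $p$, so
$(st)(p)=t(s(p))$.

Each atom transposes one \emph{pair} of positions, or two opposite pairs. The
\emph{ordinary} atom $a\in[1,n-1]$ has the pair $(a,a+1)$. The remaining,
\emph{special}, atom has the pair $(n,n+1)$ in type $\Artin B$, and the pairs
$(n-1,n+1)$ and $(n,n+2)$ in type $\Artin D$.

A pair $p<q$ is \emph{admissible} unless the type is $\Artin D$ and $p,q$ are
opposite. It is an \emph{inversion} of $s$ if it is admissible and $s(p)>s(q)$.
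The prefix order is inclusion of inversion sets, and an atom lies in $S(s)$ if
and only if its pairs are inversions of $s$. For a successor as above, put
$\sigma=s'^{-1}$. The inversions of $\partial s'$ are the admissible pairs with
$\sigma(p)<\sigma(q)$. Therefore $w'(\sigma(p))=m(p)$ for all $p$, and for
admissible $p<q$,
\begin{equation}\label{E:Basic}
 m(p)>m(q)\quad\Longrightarrow\quad\sigma(p)<\sigma(q)\ \text{ and }\ w(p)>w(q).
\end{equation}

Put $h(p)=\min(p,N+1-p)$ and $\Omega_\delta=\{p:h(p)\ge\delta\}$. The elements
supported on $\Omega_\delta$ form a standard parabolic subgroup. So the
inversions of an element $s$ that lie in $\Omega_\delta$ form the inversion set
of a prefix of~$s$.

An \emph{ascent} of $w$ is an index $r\ne n$ with $w(r)<w(r+1)$; it lies in an
interval if $r$ and $r+1$ do. Let $\gap(w)$ be the largest size of an interval
without ascents. For $I\subseteq\Atoms$, the \emph{$I$-blocks} are the parts of
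the finest partition of $\Omega$ into $W_I$-invariant intervals. The
\emph{points} of a permutation $z$ are the pairs $(p,z(p))$. A \emph{box} is a
product $X\times Y$ of intervals; its \emph{area} is $|X||Y|$.

\subsection{Random permutations}

Implied constants are now absolute, and $c$ denotes a positive absolute
constant that may change from line to line. We write $X\lesssim Y$ if
$X\le(\log n)^{O(1)}Y$. A quantity is \emph{negligible} if it is $O(n^{-C})$
for every fixed $C$. An event holds \emph{overwhelmingly} if its complement has
negligible probability. Put
\[
 b=\big\lceil\log n/\sqrt{\log\log n}\,\big\rceil,\qquad L=(\log n)^3 .
\]
Then $\exp(O(b))=n^{o(1)}$, while $1/b!$ is negligible.

A uniform element $z\in W$ induces a uniform permutation $\bar z$ of the $n$
classes of opposite positions. In types $\Artin B$ and $\Artin D$, it is
described by $\bar z$ and $n$ signs, any $n-1$ of which are fair, independent,
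and independent of~$\bar z$.

\begin{lemma}\label{L:Hoeffding}
Let $z\in W$ be uniform, possibly conditioned on its values at one or two
positions. For $X,Y\subseteq\Omega$, the probability that
$|z(X)\cap Y|\le2+c|X||Y|/n$ is $O(\exp(-c|X||Y|/n))$.
\end{lemma}
\begin{proof}
We may assume that $|X||Y|/n$ is large. Shrink $X$ and $Y$ by a bounded factor
so that they avoid the conditioned classes and one further class and, in types
$\Artin B$ and $\Artin D$, each lies in one half of $\Omega$. Then
$|z(X)\cap Y|$ is hypergeometric, thinned by fair coins in types $\Artin B$ and
$\Artin D$. The Chernoff bound applies to both stages \cite{Hoeffding}.
\end{proof}

The next statement is the lopsided local lemma of Erd\H os and Spencer
\cite{ES}, with weights $2\Prob[E_i]$, for the negative dependency graph of Lu
and Sz\'ekely \cite{LS}.

\begin{lemma}[\cite{ES,LS}]\label{L:LLL}
Let each of the events $E_i$ prescribe the values of a uniformly random
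permutation at some arguments. Suppose that, for each $i$, the probabilities of
the events sharing an argument or a value with $E_i$, including $E_i$, add up
to at most $\frac14$. Then no $E_i$ occurs with probability at least
$\exp(-4\sum_i\Prob[E_i])$.
\end{lemma}

\section{Random normal forms}\label{S:Random}

In this section, products are taken in $W$. We define
\[
 g(s)=\frac1{|W_{S(s)}|},\qquad \lambda=\sum_{s\in W}g(s),\qquad
 \mu(I)=\frac1\lambda\sum_{S(s)=I}g(s),
\]
so that $\mu$ is a probability measure on the subsets of $\Atoms$. The number
$\lambda|W|$ counts the pairs of elements with disjoint starting sets; in type
$\Artin A$ these were enumerated in \cite{CSV}. We only need
\begin{equation}\label{E:Lambda}
 \lambda\ge2^{-|\Atoms|}|W| .
\end{equation}
To see this, split $\Atoms$ into two sets of pairwise commuting atoms, and let
each element of the pair avoid one of them.

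Call $I\subseteq\Atoms$ \emph{sparse} if its components in the Coxeter graph
have at most $b$ vertices and $W_I$ has at most $C_0n$ reflections, where $C_0$
is fixed by the next lemma. Subsets of sparse sets are sparse, and the blocks
of a sparse set have at most $3b$ elements. An element $s$, or a state $(s,w)$,
is \emph{sparse} if $S(s)$ is. For $e\in\Omega$, let $\kappa(I,e)$ be the least
integer $\kappa\ge1$ such that, for all $x$, every $I$-block at distance $x$
from $e+\frac12$ has at most $\kappa+x/10$ elements.

\begin{lemma}\label{L:Sparse}
Let $I$ have law $\mu$. For a suitable absolute $C_0$, both $I$ and
$\Atoms\setminus I$ are overwhelmingly sparse. For each fixed $C$, the
expectations of $\exp(C\kappa(I,e))$ and $\exp(C\kappa(\Atoms\setminus I,e))$
are bounded independently of $n$ and~$e$.
\end{lemma}
\begin{proof}
Write $I=S(s)$, where $s$ has law $g/\lambda$. Put
$\pi(\ell)=2^\ell/(\ell-3)!$ for $\ell\ge3$ and $\pi(\ell)=1$ otherwise. We
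claim that $s$ is monotone on each of given disjoint intervals in $[1,n]$, of
sizes $\ell_1,\ell_2,\ldots$, with probability at most $\prod\pi(\ell_i)$.
Indeed, in each interval rearrange the values of $s$, except the first one and
the last two, and do the same at the opposite positions. On an increasing
interval this multiplies $g(s)$ by the weight $g$ of the pattern used. On a
decreasing interval it does not decrease $g(s)$. Different $s$ give different
results, and by \eqref{E:Lambda} the weights of the patterns add up to at least
$1/\pi(\ell_i)$. This proves the claim.

A block of size $\ell$, for $I$ or for its complement, gives a monotone
interval in $[1,n]$ of size at least $\ell/2-1$. Hence either value of $\kappa$
exceeds $j$ with probability at most
$\sum_{\ell>j}O(\ell)\,\pi(\lfloor\ell/2\rfloor-1)$. This decays faster than
exponentially, which gives the last assertion.

By the claim, all monotone intervals in $[1,n]$ overwhelmingly have size at
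most $b$. Let $\ell_1,\ell_2,\ldots$ be the sizes of the maximal decreasing
intervals in $[1,n]$. These are disjoint, so
\[
 \Expect\prod_i(1+\ell_i^2/b^2)
 \le\prod_{\ell\ge1}\big(1+\pi(\ell)\ell^2/b^2\big)^n=\exp(O(n/b^2)).
\]
As $1+x\ge2^x$ on $[0,1]$, Markov's inequality shows that
$\sum\ell_i^2=O(n)$ overwhelmingly. The same holds for increasing intervals.
The special atom is a leaf of the Coxeter graph, and a component with $r$
vertices contributes at most $r^2$ reflections, so the first assertion follows.
\end{proof}

Let $Z_k$ be the number of words $s_k|\cdots|s_1$ of simple elements, now
allowing $\id$ and $\Delta$. Let $Z_k(I)$ count those with $F(s_1)\supseteq I$.
In such a word $s_1$ can be replaced by any element of $s_1W_I$, since these
are prefixes of $s_1$. Hence
\begin{equation}\label{E:Monotone}
 Z_k(I)\le Z_k/|W_I|\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{P:Count}
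There is an absolute constant $c_0>0$ such that
$c_0\lambda Z_k\le Z_{k+1}\le\lambda Z_k$ and $|\calL^{(k)}|\ge Z_k/2$ for all
$k\ge1$. In particular, $c_0\lambda\le\beta\le\lambda$.
\end{proposition}
\begin{proof}
Put $\theta_k=Z_{k+1}/(\lambda Z_k)$. Sorting words by their last letter gives
\begin{equation}\label{E:Theta}
 \theta_k=\sum_I\mu(I)\,|W_I|\,Z_k(I)/Z_k .
\end{equation}
So $\theta_1=1$, and $\theta_k\le1$ by \eqref{E:Monotone}.

Let $A$ and $I$ be sparse. Call $v\in W$ \emph{free} if $vrv^{-1}\notin W_A$
for all reflections $r\in W_I$; this depends only on $W_AvW_I$. A reflection is
supported on one or two classes. The reflections of $W_A$, and those of $W_I$,
have $O(n)$ supports of size two and $O(b)$ of size one, and each class lies in
$O(b)$ supports. If $v$ is not free, $\bar v$ matches a support for $A$ with
one for $I$. These events have total probability $O(1)$, and those involving a
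given argument or value have total probability $O(b/n)$. By
Lemma~\ref{L:LLL}, the proportion of free elements is at least an absolute
constant $c_1>0$.

In a free double coset, take a longest element $t$ with
$S(t)\cap A=\emptyset$. If some $a\in I$ were not in $F(t)$, Deodhar's lemma
\cite[Lemma~2.1.2]{GP} would give $tat^{-1}\in A$, which is impossible. So
$F(t)\supseteq I$. Double cosets have at most $|W_A||W_I|$ elements. Hence,
among the elements $t$ with $S(t)\cap A=\emptyset$, the proportion with
$F(t)\supseteq I$ is at least $c_1/|W_I|$.

Now let $k\ge2$, choose one of the $Z_k$ words uniformly, and put
$A=\Atoms\setminus F(s_2)$. Given the other letters, $s_1$ is uniform subject
to $S(s_1)\cap A=\emptyset$. By \eqref{E:Monotone}, the law of $S(s_1)$ is at
most $\mu/\theta_{k-1}$. As $A\subseteq\Atoms\setminus S(s_1)$,
Lemma~\ref{L:Sparse} shows that $A$ is sparse with probability
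$1-o(1)/\theta_{k-1}$. So \eqref{E:Theta} gives
$\theta_k\ge c_1(1-o(1)/\theta_{k-1})$, where the term $o(1)$ depends only on
$n$. By induction, $\theta_k\ge c_0:=c_1/2$.

Finally, a word outside $\calL^{(k)}$ begins with $\Delta$ or ends with $\id$.
There are at most $2Z_{k-1}\le Z_k/2$ such words, where $Z_0=1$.
\end{proof}

\begin{definition}\label{D:Chain}
The \emph{chain} moves from a simple element $s$, with $I=S(s)$, as follows.
Choose $A$ with law $\mu$ and, independently, a uniform $z\in W$. Let $v$ be
the longest element of $z^{-1}W_I$, and let $s'$ be the shortest element of
$W_Av$. If $s'|s$, move to $s'$; otherwise stop. By passing to successors, the
chain also acts on states.
\end{definition}

Statements about $s'$ or $\xi'$ below are considered to hold if the chain
stops, and a stopped chain is not live. Since $S(s')\cap A=\emptyset$,
Lemma~\ref{L:Sparse} shows that, from any $s$,
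\begin{equation}\label{E:Sparse}
 \text{$A$ and $s'$ are overwhelmingly sparse.}
\end{equation}

\begin{corollary}\label{C:Domination}
For $s'|s$, the chain moves from $s$ to $s'$ with probability
$K(s,s')=g(s')/(\lambda g(s))$. For $d<k$, the $\nu_k$-probability that the
last $d$ letters are $s_d|\cdots|s_1$ is at most
$2c_0^{-d}\prod_{i=1}^dK(s_{i-1},s_i)$, where $s_0=\id$.
\end{corollary}
\begin{proof}
Let $F(s')\supseteq I$ and $S(s')\cap A=\emptyset$. Every element of $W_As'$
has $s'$ as a suffix, so it is longest in its coset modulo $W_I$. Thus exactly
$|W_A||W_I|$ values of $z$ lead to $s'$, and
\[
 K(s,s')=\sum_{A\cap S(s')=\emptyset}\mu(A)\frac{|W_A||W_I|}{|W|}
 =\frac{|W_I|}{\lambda|W|}\,\big|\{t:S(t)\cap S(s')=\emptyset\}\big|
 =\frac{g(s')}{\lambda g(s)} .
\]
By \eqref{E:Monotone} and Proposition~\ref{P:Count}, the $\nu_k$-probability is
at most $2g(s_d)Z_{k-d}/Z_k\le2g(s_d)(c_0\lambda)^{-d}$, which is the stated
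bound.
\end{proof}

The permutation $\sigma=s'^{-1}$ arises from $z$ by permuting positions within
$I$-blocks and then values within $A$-blocks. If $I$ and $A$ are sparse, each
point moves by at most $3b$ in each coordinate.

\begin{lemma}\label{L:Sigma}
Fix a sparse state $(s,w)$ and a sparse set $A$.
\begin{enumerate}[\rm(a)]
\item Any $t$ given points with distinct, pairwise non-opposite values belong
to $\sigma$ with probability at most $(L/n)^t$.
\item Overwhelmingly, every box of area at least $Ln$ contains at least three
points of $\sigma$.
\item Let $X$ be a set of ascents of $w$, and let $Y$ be an interval with
$|Y|\le N/3$ and $|X|\min_Yh\ge Ln$. Overwhelmingly, at least three $r\in X$
satisfy $\sigma(r)<\min Y$ and $\sigma(r+1)>\max Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are at most $(6b+1)^{2t}$ choices for the corresponding points of
$z$, each of probability at most $(n-t)!/n!\le(3/n)^t$.

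(b) Both sides have size at least $L/2$. Remove $3b$ elements at each end and
apply Lemma~\ref{L:Hoeffding} to~$z$.

(c) Discard the $O(b)$ ascents near $n$. Each remaining $r$ ends an $I$-block,
$r+1$ starts one, and $v^{-1}$ is decreasing on both. Hence
$\sigma(r)\le z(r)+3b$ and $\sigma(r+1)\ge z(r+1)-3b$. Keep a fixed proportion
of $X$, with at most $n/20$ elements, so that all positions $r,r+1$ are
distinct and non-opposite. Enlarge $Y$ by $3b$ at both ends, and assume by
symmetry that there are no more values below it than above it. By
Lemma~\ref{L:Hoeffding}, overwhelmingly at least $cL$ of the values $z(r)$ lie
below it. Reveal the corresponding values $z(r+1)$ in turn. Each lies above it
with conditional probability at least $\frac15$, which gives the claim.
\end{proof}

\section{New descents}\label{S:Descents}

We now consider one step of the chain from a sparse state $\xi=(s,w)$. By
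\eqref{E:Sparse}, we may fix a sparse $A$ and assume that the event in
Lemma~\ref{L:Sigma}(b) holds. A box is \emph{nearly empty} if it contains at
most one point of~$\sigma$.

An index $e$ is a \emph{cut} of $\xi$ if $(e,e+1)$ is a pair of an atom in $D$,
or if the type is $\Artin D$ and $e=n$. There are at most $2|D|+1$ cuts. As
$S(m)\subseteq D$, every $e$ with $m(e)>m(e+1)$ is a cut.

\begin{lemma}\label{L:Cuts}
Let $(p,q)$ be an inversion of $m$. There are cuts $f,e\in[p,q)$ such that the
boxes $[p,f]\times[\sigma(q),N]$ and $(e,q]\times[1,\sigma(p)]$ are nearly
empty, and $m(j)<m(e)$ for all $j\in(e,q]$.
\end{lemma}
\begin{proof}
Let $e<q$ be maximal with $m(e)>m(q)$. Then $e$ is a cut. For $j\in(e,q]$ we
have $m(j)\le m(q)<m(p)$, so $\sigma(j)>\sigma(p)$ by \eqref{E:Basic}, unless
$j$ is opposite to $p$. Symmetrically, take $f\ge p$ minimal with
$m(f+1)<m(p)$.
\end{proof}

An admissible pair $(r,r')$ is \emph{open} if $w(r)<w(r')$. Its \emph{gain} is
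$\sigma(r')-\sigma(r)$, and its \emph{depth} is $\min(r,N+1-r')$.

\begin{lemma}\label{L:Ascents}
If $(r,r')$ is open and has depth at least $\delta$, then every interval of
size at least $10Ln/\delta$ inside $(\sigma(r),\sigma(r'))$ contains an ascent
of $w'$.
\end{lemma}
\begin{proof}
Choose subintervals $Y_1<Y_2$ of size at least $Ln/\delta$, both in $[1,n]$ or
both in $(n,N]$. By Lemma~\ref{L:Sigma}(b), there are $p<r$, not opposite to
$r$, with $\sigma(p)\in Y_1$, and $q>r'$, not opposite to $r'$, with
$\sigma(q)\in Y_2$. By \eqref{E:Basic}, $m(p)<m(r)<m(r')<m(q)$. Hence
$w'(\sigma(p))<w'(\sigma(q))$.
\end{proof}

\begin{proposition}\label{P:Step}
From a sparse state, the following hold.
\begin{enumerate}[\rm(1)]
\item If $w$ has at least $t\ge1$ ascents, then overwhelmingly
$\gap(w')\lesssim n/t$.
\item Overwhelmingly, $|D'|\lesssim\gap(w)$.
\item Overwhelmingly, $|D'|\lesssim1+|D|^2/n$. Moreover,
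$\Prob[D'\ne\emptyset]\lesssim|D|^2/n$.
\item The probability that $|D'|\ge2$, or that the type is $\Artin D$ and $D'$
contains the special atom, is $\lesssim|D|^4/n^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) At least $t/2$ ascents $r$ give open pairs $(r,r+1)$ of depth at least
$t/4$. Let $Y$ be an interval of size $\lceil40Ln/t\rceil$ in
$\Omega_{2Ln/t}$; if this size exceeds $N/3$, there is nothing to prove. By
Lemmas~\ref{L:Sigma}(c) and~\ref{L:Ascents}, every such $Y$ overwhelmingly
contains an ascent of~$w'$.
\smallskip

For the other parts, note that an ordinary atom $a$ lies in $D'$ if and only if
$(p,q)=(\sigma^{-1}(a),\sigma^{-1}(a+1))$ is an inversion of $m$. Suppose that
this overwhelmingly forces $(p,q)$ to lie in a fixed set $E_a$, and put
$\omega=(L/n)^2\sum_a|E_a|$. By Lemma~\ref{L:Sigma}(a), the probability that
$(p,q)\in E_a$ holds for at least $t$ pairwise non-consecutive $a$ is at most
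$\omega^t/t!$. Taking $t=\lceil10\omega+L\rceil$ shows that overwhelmingly
$|D'|\lesssim1+\omega$.
\smallskip

(2) Apply Lemma~\ref{L:Sigma}(c) to all $Y=[a,a+1]$ and all sets of consecutive
ascents. If $(p,q)$ enclosed $2Ln/h(a)$ ascents, one of them would satisfy
$\sigma(r)<a$ and $\sigma(r+1)>a+1$, with $(p,r)$ and $(r+1,q)$ admissible.
Then \eqref{E:Basic} would give $m(p)<m(r)<m(r+1)<m(q)$. So $a\in D'$ forces
$0<q-p\lesssim n\,\gap(w)/h(a)$, and we can take $\omega\lesssim\gap(w)$.
\smallskip

(3) We may assume $D\ne\emptyset$. Let $P_a$ and $Q_a$ be the sets of positions
within $Ln/(N-a)$, respectively $Ln/a$, of a cut. By Lemmas~\ref{L:Cuts}
and~\ref{L:Sigma}(b), we can take $E_a=P_a\times Q_a$. Then
$|E_a|\lesssim|D|^2n/h(a)$ and $\omega\lesssim|D|^2/n$. In the same way, if the
special atom lies in $D'$, then $\sigma^{-1}(n)$ is within $O(L)$ of a cut,
which has probability $\lesssim|D|/n$.
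\smallskip

(4) Two non-consecutive ordinary atoms contribute at most $\omega^2$. If
$a,a+1\in D'$, then the preimages of $a,a+1,a+2$ lie in $P_a$,
$Q_a\cap P_{a+1}$ and $Q_{a+1}$. The middle set has size $\lesssim|D|$, so
these cases contribute $\lesssim\sum_a|D|^3n^{-2}/h(a)$. In type $\Artin D$,
the special atom forces both $\sigma^{-1}(n-1)$ and $\sigma^{-1}(n)$ to be
within $O(L)$ of a cut, which contributes $\lesssim|D|^2/n^2$. In type
$\Artin B$, the special atom together with some $a\le n-2$ contributes
$\lesssim\omega|D|/n$, and the atom $n-1$ alone has probability
$\lesssim|D|^2/n^2$.
\end{proof}

Part (1) says little if $w$ has very few ascents. Two further steps overcome
this.

\begin{proposition}\label{P:Five}
From a sparse state, the probability that the chain is live after five steps is
$\lesssim n^{-0.05}$.
\end{proposition}
\begin{proof}
Call an event \emph{likely} if its complement has probability
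$\lesssim n^{-0.05}$. By Lemma~\ref{L:Sigma}(c), among any $4L$ given ascents
of $w$ there is overwhelmingly one of gain greater than $n^{0.95}$.

\begin{claim}
For given $\delta$, it is likely that the largest gain of an open pair in
$\Omega_\delta$ does not lie in $(0,n^{0.95}]$.
\end{claim}
We may assume that $\Omega_\delta$ contains fewer than $4L$ ascents. Let
$(r,r')$ have the largest gain, and put $a=\sigma(r)$ and $a'=\sigma(r')$. Let
$f\ge r$ be minimal with $w(f)<w(f+1)$; so $f<r'$, and $f$ is an ascent or $n$.
For $j\in(r,f]$, with at most one exception, $(j,r')$ is open, whence
$\sigma(j)>a$. By Lemma~\ref{L:Sigma}(b), $f-r<Ln/a$. So, given $a$, the
position $r$ lies in a fixed set of size $\lesssim n/a$. Likewise $r'$ lies in
a fixed set of size $\lesssim n/(N+1-a')$. By Lemma~\ref{L:Sigma}(a),
non-opposite pairs contribute
\[
 \lesssim\sum_{0<a'-a\le n^{0.95}}\frac1{a(N+1-a')}\lesssim n^{-0.05}.
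\]
An opposite pair has $n-n^{0.95}\le a\le n$, and its first point gives the same
bound.
\smallskip

Put $\Omega^*=\Omega_{n^{0.8}}$. Call $w$ \emph{deep} if it has at least $4L$
ascents in $\Omega^*$, or is decreasing on both components of
$\Omega\setminus\Omega^*$.

\begin{claim}
It is likely that $w'$ is deep.
\end{claim}
Let $\delta=n^{0.1}$. By Lemma~\ref{L:Sigma}(a), it is likely that
$\sigma^{-1}(\Omega\setminus\Omega^*)\subseteq\Omega_\delta$. Suppose that $w'$
has an ascent $a$ outside $\Omega^*$. Then
$(\sigma^{-1}(a),\sigma^{-1}(a+1))$ is an inversion of $\partial s'$ in
$\Omega_\delta$ but not an inversion of $m$. The inversions of $\partial s'$ in
$\Omega_\delta$ are those of a prefix of $\partial s'$, which therefore is not
a prefix of $w$. So some open pair in $\Omega_\delta$ has positive gain. By the
first claim we may assume that one has gain greater than $n^{0.95}$.
Lemma~\ref{L:Ascents} then gives at least $cn^{0.05}/L\ge4L$ ascents of $w'$ in
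$\Omega^*$.

\begin{claim}
If $w$ is deep, it is likely that $w'=\Delta$ or that $w'$ has at least
$n^{0.7}$ ascents.
\end{claim}
By Lemma~\ref{L:Ascents}, it suffices to find an open pair of depth at least
$n^{0.8}/2$ and gain at least $n^{0.95}/2$. If $w$ has $4L$ ascents in
$\Omega^*$, one of them will do. Otherwise, note that $w'\ne\Delta$ means that
some open pair has positive gain. By the first claim we may assume that an open
pair $(r,r')$ has gain greater than $n^{0.95}$. If $r<n^{0.8}/2$,
Lemma~\ref{L:Sigma}(b) gives $j\in[n^{0.8}/2,n^{0.8})$, not opposite to $r'$,
with $\sigma(j)\lesssim n^{0.2}$. As $w$ is decreasing on $[1,n^{0.8})$, the
pair $(j,r')$ is open, and we replace $r$ by $j$. Treating $r'$ symmetrically
gives the required pair.
\smallskip

By \eqref{E:Sparse}, all five states are overwhelmingly sparse. It is likely
that after two steps the second component is $\Delta$, and then remains so, or
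has $n^{0.7}$ ascents. In the latter case Proposition~\ref{P:Step} gives
$\gap\lesssim n^{0.3}$ after three steps, $|D|\lesssim n^{0.3}$ after four, and
a new descent after five with probability $\lesssim n^{-0.4}$.
\end{proof}

\section{Expected penetration distance}\label{S:Expected}

To obtain the correct rate of decay, we need a better treatment of the states
with few ascents. It comes from a symmetry that exchanges the roles of the
normal forms of $x$ and $xy$.

Let $\calX$ be the set of states with $s\ne w\ne\Delta$. It contains the live
states, and states outside $\calX$ have no successors in $\calX$. Functions $f$
on $\calX$ are extended by zero, and $\chi_U$ is the indicator function of $U$.
We put $g(s,w)=g(s)$ and, for $(s,w)\in\calX$,
\begin{gather*}
 \Pi f(s,w)=\sum_{s'|s}f(s',w'),\qquad
 Kf(s,w)=\sum_{s'|s}K(s,s')f(s',w'),\\
 \Xi f(s,w)=\sum_{\id\ne m\prefix w,\ m\wedge s=\id}f(m^{-1}w,\partial m).
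\end{gather*}
By Corollary~\ref{C:Domination}, $\Pi(gf)=\lambda g\,Kf$. Omitting the leftmost
letter of a penetration sequence leaves a path of successors $(s_i,s_im_i)$ in
$\calX$. So $\alpha$ is at most the spectral radius of~$\Pi$.

\begin{lemma}\label{L:Square}
One has $\Xi^2f=\Pi(f\circ\tau)$.
\end{lemma}
\begin{proof}
The terms of $\Xi^2f(s,w)$ are $f(\bar m^{-1}\partial m,\partial\bar m)$, where
$m$ is as above, $\id\ne\bar m\prefix\partial m$ and
$\bar m\wedge m^{-1}w=\id$. Define $s'$ by $\partial s'=m\bar m$. The
conditions then say that $m=\partial s'\wedge w$, that $s'|s$, and that
$(s',w')\in\calX$. Finally, $s'm\bar m=\Delta$ gives
$\bar m^{-1}\partial m=\tau(s')$ and $\partial\bar m=\tau(w')$.
\end{proof}

Let $J$ be the set of $(s,w)\in\calX$ with
$|\Atoms\setminus S(w)|\le n^{0.4}$. As in \cite{GT16}, we bound a spectral
radius by exhibiting a positive vector. Lemma~\ref{L:Square} lets us do so
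without any estimate on~$J$.

\begin{proposition}\label{P:Vector}
Let $1/n\le\delta\le1$. Suppose that $V\colon\calX\to[0,n^6]$ vanishes on $J$,
is at least $1/n$ on the live states outside $J$, and satisfies
$KV\le\delta V$ outside $J$. Then $\alpha\le8\delta\lambda$.

If moreover $V\ge1$ on the live states outside $J$, and $V(\id,a)=1$ for all
atoms $a$, then the chain started at $(\id,a)$ is live after $d$ steps with
probability at most $2(8\delta)^d$.
\end{proposition}
\begin{proof}
The map $\tau$ preserves $J$ and $g$ and commutes with the three operators.
After averaging, we may therefore assume $V\circ\tau=V$. All functions below
are then $\tau$-invariant, so $\Xi^2=\Pi$ on them. Put
\[
 \eta=2^{-n}n^{-2},\qquad\gamma=\sqrt{2\delta\lambda},\qquad
 \omega=2\lambda n^6/\gamma,\qquad G=gV+\eta .
\]
A state has at most $|W|g(s)$ successors in $\calX$, and none unless it is
live. By \eqref{E:Lambda}, $\eta|W|\le\lambda n^{-2}$. Hence
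$\Pi G\le2\delta\lambda gV$ outside $J$, and $\Pi G\le2\lambda n^6$ on $J$.
That is,
\[
 \Pi G\le\gamma^2G+\gamma\omega\chi_J .
\]
At most $Q=4^n(n^{0.4}+1)^n$ simple elements $w$ satisfy
$|\Atoms\setminus S(w)|\le n^{0.4}$: there are at most $2^n$ possible starting
sets $I$, and each $W_I$ has index at most $2^n(n^{0.4}+1)^n$. As $\partial m$
determines $m$, we get $\Xi\chi_J\le Q$. By \eqref{E:Lambda},
$\gamma\ge c^nn^{n/2}$. So $n^6Q\le\delta\gamma\eta$, which means
$\omega Q\le\gamma^2\eta$. The positive function
$H=\gamma G+\Xi G+\omega\chi_J$ therefore satisfies
\[
 \Xi H\le\gamma\,\Xi G+\gamma^2G+\gamma\omega\chi_J+\gamma^2\eta\le2\gamma H .
\]
Hence $\Pi H\le4\gamma^2H=8\delta\lambda H$, proving the first assertion.

Under the additional hypotheses, $g\le H/\gamma$ on all live states, as
$\omega\ge\gamma$. So the probability in question is at most
$\lambda^{-d}\,\Pi^dH(\id,a)/\gamma\le(8\delta)^dH(\id,a)/\gamma$. The sum
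$\Xi G(\id,a)$ has a single term, so $H(\id,a)\le2\gamma$.
\end{proof}

Let $L_1$ be a power of $\log n$ such that, by Proposition~\ref{P:Step}(3),
$|D|\le n^{1/2}$ overwhelmingly implies $|D'|\le L_1$. Among the live states
outside $J$, consider
\[
\begin{array}{ll}
 U_1:\ \text{sparse with }|D|\le L_1, &
 U_4:\ \text{sparse with }\gap(w)\le n^{0.65},\\
 U_2:\ \text{sparse with }|D|\le n^{1/2},\qquad & U_5:\ \text{sparse},\\
 U_3:\ \text{sparse with }|D|\le n^{0.7}, & U_6:\ \text{all}.
\end{array}
\]
The \emph{level} of such a state is the least $i$ for which it lies in $U_i$.
All other states have level $0$. Outside $J$ there are at least $n^{0.4}-1$
ascents. So Proposition~\ref{P:Step} and \eqref{E:Sparse} give:
\begin{equation}\label{E:Levels}
 \text{from level $i\ge1$, the next level is overwhelmingly at most }
 \max(i-1,1).
\end{equation}

\begin{theorem}\label{T:Tails}
There is an absolute constant $C$ such that the following hold for $M$ of type
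$\Artin A_{n-1}$, $\Artin B_n$ or $\Artin D_n$ with $n$ sufficiently large, for
all $k\ge1$, and for $x$ with law~$\nu_k$.
\begin{enumerate}[\rm(1)]
\item For every atom $a$ and all $d\ge0$,
\[
 \Prob[\pd(x,a)>d]\le\Big(\frac{(\log n)^C}{n}\Big)^d
 \quad\text{and}\quad
 \Big|\Expect[\pd(x,a)]-\frac12\Big|\le\frac{(\log n)^C}{n}.
\]
\item For every simple $y$ and all $d\ge5$, one has
$\Prob[\pd(x,y)>d]\le n^{-d/300}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{L:Live} and Corollary~\ref{C:Domination}, $\Prob[\pd(x,y)>d]$ is
at most $2c_0^{-d}$ times the probability that the chain started at $(\id,y)$
is live after $d$ steps.

(1) Let $V$ be $0$ on level $0$, be $1$ on level $1$, and be $n^i$ on level
$i\ge2$. By \eqref{E:Levels} and Proposition~\ref{P:Step}(3),
Proposition~\ref{P:Vector} applies with some $\delta\lesssim1/n$. This gives
the tail bound.

It remains to estimate $\Prob[\pd(x,a)\ge1]$. This event holds if and only if
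$a\notin F(s_1)$. For $k=1$ its probability is $\frac12$. For $k\ge2$, the
event that $s_1as_1^{-1}\in W$ is an atom has probability $\lesssim1/n$, by
Corollary~\ref{C:Domination} and Lemma~\ref{L:Sigma}(a). Outside this event,
$s_1$ and $s_1a\in W$ have the same starting set. Exchanging them is an
involution on the remaining words of $\calL^{(k)}$, and it changes whether
$a\in F(s_1)$.

(2) The initial state is sparse. By \eqref{E:Sparse} and
Proposition~\ref{P:Five}, the chain stays live for the first five steps with
probability at most $n^{-0.04}$, and the same bound holds for any six further
steps. As $\lfloor(d+1)/6\rfloor\ge d/10$ for $d\ge5$, we obtain the bound
$2c_0^{-d}n^{-d/250}\le n^{-d/300}$.
\end{proof}

\begin{corollary}\label{C:Absolute}
There is an absolute constant $C$ such that $\Expect_{\nu_k}[\pd(x,y)]\le C$
for every irreducible Artin monoid of spherical type with more than one atom,
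every $k\ge1$ and every simple element~$y$.
\end{corollary}
\begin{proof}
Theorem~\ref{T:Tails}(2) covers large rank. In the dihedral types, every simple
element other than $\id$ and $\Delta$ has exactly one starting atom. So $\xi_1$
is never live, and $\pd\le1$. Finitely many monoids remain. In each of them,
Lemma~\ref{L:Live} and Theorem~\ref{T:GT} give, for $1\le d<k$,
\[
 \Prob[\pd(x,y)>d]\le\frac{|\PSeq^{(d)}|\,|\calL^{(k-d)}|}{|\calL^{(k)}|}
 =O\big(|\PSeq^{(d)}|\,\beta^{-d}\big),
\]
which is summable over $d$.
\end{proof}

\begin{remark}
Irreducibility is needed, since the expectation diverges for
$\Artin A_2\times\Artin A_2$ by \cite{GT16}. We do not claim that the numbers
$5$ and $300$ are optimal.
\end{remark}

\section{Growth rates}\label{S:Growth}

The proof of Theorem~\ref{T:Tails} already gives $\alpha/\beta\lesssim1/n$. In
this section we find the exact order. Put
\[
 \epsilon=\frac{\log\log N}{3\log N},\qquad\rho=\epsilon^{-1/2},
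 \qquad\text{so that}\quad N^\epsilon=(\log N)^{1/3}\le\rho .
\]

\begin{definition}
A state of level $1$ is \emph{thin} if it has exactly one new descent which, in
type $\Artin D$, is ordinary. A thin state has at most three cuts. For a cut
$e$, let $T_e\in[1,N-e]$ be maximal such that all admissible pairs $(e,j)$ with
$e<j\le e+T_e$ are inversions of $w$. Let $R_e\in[1,e]$ be maximal such that
all admissible pairs $(j,e+1)$ with $e-R_e<j\le e$ are inversions of $w$. For
the cut $n$ in type $\Artin D$, put $T_n=R_n=1$ instead. Let
$\kappa(\xi)\le3b$ be the maximum of $\kappa(S(s),e)$ over the cuts.
\end{definition}

\begin{proposition}\label{P:Upper}
One has $\alpha/\beta=O(\rho/n)$.
\end{proposition}
\begin{proof}
For $1\le T\le N-e$, define
\[
 \varphi_1(e,T)=\rho\,\min(1,T/e)^{1/2}(N/e)^\epsilon,\qquad
 \varphi_2(e,T)=\big(T/(N-e)\big)^{1/2}\,T^\epsilon .
\]
Let $\varphi=\varphi_1$ for $e<N/2$ and $\varphi=\varphi_2$ for $e\ge N/2$. As
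$N^\epsilon\le\rho$, we have $\varphi_2\le\varphi_1$ for $e\le N/2$. So
$N^{-1/2}\le\varphi_2\le\varphi\le\rho^2$ always holds. For thin $\xi$ put
\[
 V(\xi)=\exp(C_1\kappa(\xi))\sum_{\text{cuts }e}
   \big(\varphi(e,T_e)+\varphi(N-e,R_e)\big),
\]
where the absolute constant $C_1$ is fixed by the claim below. Then
$N^{-1/2}\le V(\xi)\le n^{o(1)}$. Let $V=n^{1/4}$ on the other states of level
$1$, let $V=n^i$ on level $i\ge2$, and let $V=0$ on level $0$.

By Propositions~\ref{P:Vector} and~\ref{P:Count}, it suffices to show
$KV=O(\rho/n)V$ outside $J$. For states that are not thin, this follows from
\eqref{E:Levels} and Proposition~\ref{P:Step}(3),(4). For a thin state $\xi$,
the same results show that the successors that are not thin contribute
$\lesssim n^{-7/4}$, which is less than $V(\xi)/n$. It remains to consider the
thin successors of a thin state $\xi$.

In type $\Artin D$, the terms of $V(\xi')$ for the cut $n$ are bounded by a
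constant times any other term, so we ignore them. The other cuts $a$ of $\xi'$
give inversions $(p,q)=(\sigma^{-1}(a),\sigma^{-1}(a+1))$ of $m$. We treat
$a\le N/2$. The case $a\ge N/2$ is its mirror image under $p\mapsto N+1-p$,
which replaces $\varphi(e,T_e)$ by $\varphi(N-e,R_e)$.

Fix $a\le N/2$ and cuts $f,e$ of $\xi$. Let $\calE$ be the event that $\xi'$ is
thin, that $(p,q)$ is an inversion of $m$, and that Lemma~\ref{L:Cuts} yields
$f$ and $e$. Put $T=T_e$. On $\calE$ we have $q-e\le T$ by \eqref{E:Basic}.
(For $e=n$ in type $\Artin D$, use $m(n)<m(n+2)$, which holds as the special
atom is not in $D$.) Put $\kappa=\kappa(\xi)$. Let $\kappa'$ be the largest of
the numbers $\kappa(A,j)$ and $\kappa(\Atoms\setminus A,j)$ for
$j\in\{a,N-a,n\}$. On $\calE$ we have $\kappa(\xi')\le\kappa'$.

Call a box $X\times Y$ \emph{regular} if $X$ lies within $2|X|$ of some cut of
$\xi$ and $Y$ lies within $2|Y|$ of $a$. Put
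\[
 \zeta_a=n^{-2}\min(T,N/a)+n^{-1}2^{a-n}.
\]

\begin{claim}
For every $A$ and every regular box $X\times Y$,
\[
 \Prob[\calE,\ X\times Y\text{ nearly empty}\mid A]
 \le\exp\big(C_1(\kappa+\kappa')\big)\,\zeta_a\exp(-c|X||Y|/n).
\]
\end{claim}
For a regular box, the $S(s)$-blocks inside $X$ cover at least $|X|/2-3\kappa$
positions, and the $A$-blocks inside $Y$ cover at least $|Y|/2-3\kappa'$
values. They form an inner box of area at least
$|X||Y|/4-O(n(\kappa+\kappa'))$, in which $z$ and $\sigma$ have equally many
points.

Let $p^*,q^*$ be the positions of the points of $z$ corresponding to $(p,a)$
and $(q,a+1)$. Their values lie in the $A$-blocks of $a$ and $a+1$, which have
at most $\kappa'$ elements. Put $r=|p^*-f|$ and $t=|q^*-e|$. As $q$ and $q^*$
share a block, $t\le2(q-e)+\kappa\le2T+\kappa$. Likewise
$r\le2(f-p+1)+\kappa$. By Lemma~\ref{L:Cuts}, the regular boxes
\[
 \big(e,\,e+\tfrac{t-\kappa}2\big]\times[1,a]\qquad\text{and}\qquad
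 \big(f-\tfrac{r-\kappa}2,\,f\big]\times(a,N]
\]
are nearly empty. Fix the two points of $z$, and apply Lemma~\ref{L:Hoeffding}
to the largest of the three inner boxes. If $p^*,q^*$ are not opposite, the
resulting probability is at most
\[
 n^{-2}\exp\big(O(\kappa+\kappa')-c\,(r+ta/n+|X||Y|/n)\big).
\]
Summing over the two points gives the first term of $\zeta_a$. If $p^*,q^*$ are
opposite, the factor $n^{-2}$ becomes $n^{-1}$. In that case the first point
determines the second, and $n-a\le\kappa'$. This gives the second term and
proves the claim.
\smallskip

Let $T'$ and $R'$ be the numbers $T_a$ and $R_a$ of $\xi'$. The cuts of $\xi$
divide $\Omega$ into segments on which $m$ is increasing. Take a segment in
$(e,N]$ of size at least $(N-e)/3$. Let $X_1,X_2$ be its left and right halves,
sharing the middle element if there is one. Suppose $T'\ge t$. Then
$m(j)<m(p)$ for all but at most one $j$ with $\sigma(j)\in(a,a+t]$. If some
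$j\in X_2$ has $m(j)<m(p)$, then all $j\in X_1$ do. By \eqref{E:Basic}, one of
the regular boxes
\[
 X_2\times(a,a+t]\qquad\text{and}\qquad X_1\times[1,a]
\]
is therefore nearly empty. Similarly, let $X_3,X_4$ be the left and right
halves of a segment in $[1,e]$ of size at least $e/3$. If $R'\ge t$, then one
of $X_3\times(a-t,a]$ and $X_4\times(a,N]$ is nearly empty; here
$t\le a\le N-a$. Thus, up to the factor $2\exp(C_1(\kappa+\kappa'))\zeta_a$,
the conditional probabilities of $\calE\cap\{T'\ge t\}$ and
$\calE\cap\{R'\ge t\}$ are at most
\[
 \exp(-ct(N-e)/n)+\exp(-ca(N-e)/n)\qquad\text{and}\qquad\exp(-cte/n).
\]

Now sum by parts over $t$, using $\varphi(a,\cdot)\le\varphi_1(a,\cdot)$ and
$\varphi(N-a,\cdot)=\varphi_2(N-a,\cdot)$, and average over $A$ with
Lemma~\ref{L:Sparse}. The contribution of $a,f,e$ to $KV(\xi)$ is then
$O\big(\exp(C_1\kappa)\,\zeta_a(\Phi_1(a)+\Phi_2(a))\big)$, where
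\begin{align*}
 \Phi_1(a)&=\rho\,(N/a)^\epsilon\Big((N/a)^{1/2}(N-e)^{-1/2}
            +\exp(-ca(N-e)/n)\Big),\\
 \Phi_2(a)&=a^{-1/2}\min(a,N/e)^{1/2+\epsilon}.
\end{align*}
Both functions satisfy $\Phi_i(a)=O(\Phi_i(a'))$ for $a/2\le a'\le a$. Hence
$\sum_a2^{a-n}\Phi_i(a)=O(n^{-1}\sum_a\Phi_i(a))$, and the second term of
$\zeta_a$ can be dropped. So it suffices to prove
\[
 \Sigma_i:=\frac1N\sum_a\min(T,N/a)\,\Phi_i(a)=O(\rho\,\varphi(e,T))
 \qquad(i=1,2).
\]
Splitting at $a=N/T$ shows that
$\frac1N\sum_a\min(T,N/a)(N/a)^\theta=O(T^\theta)$ for
$\frac12\le\theta\le\frac34$. As $T\le N-e$, we get
\[
 \Sigma_1=O\big(\rho\,(N-e)^{-1/2}T^{1/2+\epsilon}
   +\rho\,T(N-e)^{\epsilon-1}\big)=O(\rho\,\varphi_2(e,T)).
\]
The same estimate gives $\Sigma_2=O((N/e)^\epsilon(T/e)^{1/2})$, which is
$O(\varphi_2(e,T))$ if $e\ge N/2$. Moreover,
$\Sigma_2\le\sum_a\Phi_2(a)/a=O((N/e)^\epsilon/\epsilon)$. As
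$1/\epsilon=\rho^2$, the two bounds together give
$\Sigma_2=O(\rho\,\varphi_1(e,T))$, which settles the case $e<N/2$.
\end{proof}

For the lower bound, we insert a strand into the normal forms of the monoid
$M'$ of the same type with $n-1$ in place of $n$. Write $N'$, $W'$, $\lambda'$
and $\beta'$ for the data of $M'$. Put
\[
 j=\lfloor\log\log n\rfloor,\qquad E=n^{1/(6j)},\qquad
 Y_i=[n^{1/3}E^{2i-1},\,n^{1/3}E^{2i}]\quad(1\le i\le j).
\]

\begin{definition}
A \emph{corner} of $t\in W'$ is an index $d\in[2,n^{3/4}]$ such that
$e=\min t([1,d-1])$ satisfies $t(d)<e<t(d+1)$ and $e\le n^{3/4}$. We call $t$
\emph{good} if both $t$ and its mirror image have the following properties.
\begin{enumerate}[(G1)]
\item For each $i$, at least $\frac12\log E$ corners $d$ satisfy $t(d)\in Y_i$
and $d\,t(d)\ge n/\sqrt E$.
\item $N'-\max t^{-1}([1,d])<Ln/d$ for all $d\in[n^{1/4},n^{3/4}]$.
\item $t(1)\ge n^{3/4}$.
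\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Good}
For large $k$, at least half of the words in $\calL^{(k)}_{M'}$ have at most
$2k/j^3+1$ letters that are not good.
\end{lemma}
\begin{proof}
Consider one step of the chain for $M'$ from a sparse element, with result
$t=\sigma^{-1}$. By Lemma~\ref{L:Sigma}(a),(b), except with probability
$\lesssim E^{-1/2}$, properties (G2) and (G3) hold, and so do the following.
\begin{enumerate}[(i)]
\item Every box of area at least $Ln$ contains a point of $\sigma$.
\item Every point $(p,a)$ of $\sigma$ has $pa\ge n/\sqrt E$.
\item There are no two points $(p,a)\ne(p',a')$ of $\sigma$ with
$p,a\ge n^{1/4}$, with $pa,\,p'a'\le10Ln$, and with
$\min(|p-p'|,|a-a'|)\le6b$.
\end{enumerate}
(The expected number of pairs of points as in (iii) is $\lesssim n^{-1/4}$.)

For $p\le n^{2/3}$, the events that $z(p)=\min z([1,p])$ are independent and
have probabilities $1/p$. By the Chernoff bound, except with probability
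$E^{-1/9}$, at least $\frac12\log E$ of them occur in $Y_i$ at distance more
than $3b$ from its ends. Let $(p,a)$ be the point of $\sigma$ corresponding to
such a minimum. Then $p\in Y_i$, and $a\ge n^{1/3}/\sqrt E$ by (ii). No point
of $\sigma$ has $p'<p-6b$ and $a'<a-6b$, so $pa\le2Ln$ by (i). By (iii), no
point has $p'<p$ and $a'<a$. Thus $t(a)=p<e:=\min t([1,a-1])$. By (i),
$(e-1)(a-1)<Ln$. So $e\le n^{3/4}$, and (iii) gives $t(a+1)>e$. Hence $a$ is a
corner as in (G1). With the mirror argument, $t$ is good except with
probability at most $E^{-1/10}/2$.

Call a step \emph{exceptional} if its result is not sparse, or if it leads from
a sparse element to one that is not good. Each step is exceptional with
conditional probability at most $E^{-1/10}$, and each exceptional step accounts
for at most two letters that are not good. By Corollary~\ref{C:Domination}, the
proportion of words with at least $k/j^3$ exceptional steps among the first
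$k-1$ is at most $2(2/c_0)^kE^{-k/(10j^3)}$. This tends to $0$ as $k$ grows,
because $(\log E)/j^3$ is large.
\end{proof}

\begin{proposition}\label{P:Lower}
One has $\alpha/\beta\ge c\rho/n$.
\end{proposition}
\begin{proof}
We first describe the construction in type $\Artin A$. Let $t\in W'$. A
\emph{right step from $d$ to $d'$} inserts into $t$ an extra strand that starts
at position $d'$ and ends at position $d$. It is \emph{allowed} if
$t(d')\ge d$ and no $p<d'$ has $d\le t(p)\le t(d')$. A \emph{left step} is the
mirror image: the extra strand starts at $d'+1$ and ends at $d+1$, and the step
is allowed if $t(d')\le d$ and no $p>d'$ has $t(d')\le t(p)\le d$.

Let $\iota_d\colon[1,n-2]\to[1,n-1]\setminus\{d\}$ be the increasing bijection.
The result $s$ of an allowed step satisfies
\begin{equation}\label{E:Insert}
 S(s)=\iota_{d'}(S(t)),\qquad F(s)\supseteq\iota_d(F(t)).
\end{equation}
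Indeed, in a right step the extra strand does not cross the strand starting
just to its right. It crosses the strand starting just to its left if and only
if $t(d'-1)>t(d')$. It crosses the strand ending just to its left if
$t^{-1}(d-1)>t^{-1}(d)$, because $t^{-1}(d)\ge d'$. The other atoms in
\eqref{E:Insert} involve only old strands. So if we read a normal form word
from the right and start each step where the previous one arrived, we obtain a
normal form word.

Suppose that a state has $D=\{d\}$, that $s'$ results from a right step from
$d$, and that $(d-1,d+1)$ is not an inversion of $m$. As $S(m)\subseteq\{d\}$,
the permutation $m$ is then increasing away from $d$. So $m$ moves the extra
strand to the right, across the longest run of positions $p=d+1,d+2,\ldots$ for
which $(d,p)$ is an inversion of both $\partial s'$ and $w$. The mirror
statement for left steps concerns the pair $(d,d+2)$.

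Call $(s,w)$ \emph{right-full at $d$} if $s$ results from an allowed right step
to $d$, and in $s^{-1}w$ the extra strand crosses all strands to its right
while nothing else crosses. Then $D=\{d\}$. Define \emph{left-full}
symmetrically. The \emph{offset} of these states is $d$, respectively $N-d$.
Let the current state be right-full at $d$, built from the letter $t$, and let
the next letters be $t''|t'|t$. After a right step from $d$, the pair
$(d-1,d+1)$ consists of old strands that are adjacent between $t'$ and $t$. As
$t'|t$, it is not an inversion of $m$. We use two moves and their mirror
images.
\smallskip

\emph{Reset.} If $t'(1)\ge d$, make a right step to $1$. The new state is
right-full at $1$. For $d=1$ this is always possible.
\smallskip

\emph{Turn.} Let $d'$ be a corner of $t'$ with $t'(d')\ge d$, and put
$e=\min t'([1,d'-1])$. Make a right step to $d'$; it is allowed. In $m$, the
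extra strand crosses exactly the old strands that end in $[d,e-1]$ in $t'$. So
$D'=\{d'\}$. By the definition of a corner, $w'(d')<w'(d'+2)$, and
$w'(p)>w'(d'+1)$ for all $p\le d'$. Now apply to $t''$ the left step from $d'$
to $d''=\max t''^{-1}([1,d'])$; it is allowed too. The pair $(d',d'+2)$ is not
an inversion of $w'$. Every pair $(p,d'+1)$ with $p\le d'$ is an inversion of
both $w'$ and $\partial s''$. So the new state is left-full at~$d''$.
\smallskip

Consider $2j+1$ consecutive good letters, entered in a full state of offset
$1$. We make $j$ turns and one reset. In the $i$-th turn we choose any corner
provided by (G1) for $Y_i$. This is possible if the offset is at most
$n^{1/3}E^{2i-1}$. The corner is at least $n^{2/3}E^{-2i-1/2}$, so by (G2) the
new offset is at most $Ln^{1/3}E^{2i+1/2}+1\le n^{1/3}E^{2i+1}$. By induction
all turns are possible, and so is the final reset, by (G3). We have made $j$
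choices, each among at least $\frac12\log E$ options.

Given $t_k|\cdots|t_1\in\calL^{(k)}_{M'}$, start with the right-full state at
$1$ obtained from $t_1$ by a step from $1$ to $1$. Divide the other letters
into groups of $2j+1$. Treat the groups of good letters as above, and use
resets on all remaining letters. In $s_i$ and in $w_i$ the old strands cross
exactly as in $t_i$, so $\id\ne s_i\ne w_i\ne\Delta$. Hence the pairs
$(s_i,s_i^{-1}w_i)$ form a penetration sequence. Together with the directions
of the steps, its new descents determine the extra strands, hence the word and
the choices. So each penetration sequence arises at most $2^k$ times.
\smallskip

In types $\Artin B$ and $\Artin D$, we insert the opposite strand together with
each extra strand, perform the opposite of each crossing as well, and count
positions from the nearer end of $\Omega$. All insertions take place within
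$n^{3/4}+1$ of an end, with exactly one near each end at the start and at the
finish of each letter. So the neighbours of the extra strands are old strands,
and the special atom involves only old strands. The verifications above
therefore apply unchanged to admissible pairs.

In type $\Artin D$ there is also a parity condition, as in the second step of a
turn the extra strand passes from one half of $\Omega$ to the other. Let $u$ be
the transposition of the two central positions for $M'$. Before inserting
strands, replace $t_i$ by $u^{\ell_i}t_iu^{\ell_{i-1}}$, where $\ell_0=0$ and
$\ell_i-\ell_{i-1}$ is $1$ at these steps and $0$ otherwise. Then all $s_i$ lie
in $W$. Between consecutive letters, this replacement at most exchanges the
atom $n-2$ and the special atom of $M'$, on both sides at once, so it preserves
the normal form condition. It does not affect (G1)--(G3), and the $\ell_i$ can
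be read off from the extra strands.
\smallskip

By Lemma~\ref{L:Good}, for large $k$ at least half of the words have at least
$k/(2j+1)-2k/j^3-3$ groups of good letters. They therefore involve at least
$k(\frac12-\frac1j)$ choices. As $(\log n)^{1/j}$ is bounded,
\[
 \alpha\ge\frac{\beta'}2\Big(\frac{\log n}{12j}\Big)^{\frac12-\frac1j}
 \ge c\rho\beta' .
\]
Finally, view $W'$ as a standard parabolic subgroup of $W$. The $W'$-component
of a uniform $s\in W$ is a uniform element of $W'$ and a prefix of $s$, so its
weight is at least $g(s)$. Hence $\lambda'/|W'|\ge\lambda/|W|$. By
Proposition~\ref{P:Count},
$\beta'\ge c_0\lambda'\ge c_0\lambda/(2n)\ge c_0\beta/(2n)$.
\end{proof}

Propositions~\ref{P:Upper} and~\ref{P:Lower} give the quantitative form of the
inequality $\alpha<\beta$ announced in the introduction.

\begin{theorem}\label{T:Ratio}
There are absolute constants $c,C>0$ such that every irreducible Artin monoid
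of spherical type of sufficiently large rank $n$ satisfies
\[
 \frac cn\sqrt{\frac{\log n}{\log\log n}}\;\le\;\frac\alpha\beta\;\le\;
 \frac Cn\sqrt{\frac{\log n}{\log\log n}} .
\]
\end{theorem}

\end{document}
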